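\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Pro}{{\mathbb{P}}}
\newcommand{\Sph}{{\mathbb{S}}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ok}{\bar{k}}
\newcommand{\oX}{\bar{X}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatorname*{colim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exotic automorphisms of \'etale homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

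\begin{abstract}
For smooth varieties over a finitely generated field of characteristic zero which embed into a product of hyperbolic curves, Schmidt and Stix proved that the isomorphisms of varieties form a retract of the isomorphisms of \'etale homotopy types. We show that the two sets can differ in every dimension at least two. Our main tool is descent for continuous homotopy fixed points of the Galois group. We also construct an exotic automorphism which is non-inner on the fundamental group, and two non-isomorphic finite \'etale covers of such a variety which have the same \'etale homotopy type.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finitely generated extension of $\Q$ with algebraic closure $\ok$ and absolute Galois group $G_k$. Let $X$ be a smooth geometrically connected variety over $k$ and let $\oX=X\otimes_k\ok$. The \'etale homotopy type $X_{\et}$ is a profinite space over $BG_k$. For a second such variety $Y$, functoriality gives a map
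\begin{equation}\label{isom}
\Isom_k(X,Y)\longrightarrow \Isom_k(X_{\et},Y_{\et})
\end{equation}
to the set of homotopy classes of equivalences over $BG_k$. For hyperbolic curves it is bijective, by Mochizuki's solution of Grothendieck's anabelian conjecture \cite{mochizuki}.

Schmidt and Stix \cite{ss} proposed to extend anabelian geometry to higher dimensions by means of (\ref{isom}). Suppose that $X$ and $Y$ are locally closed subvarieties of products of hyperbolic curves. They proved that (\ref{isom}) is injective and has a functorial retraction $r$, see \cite{ss}, Theorem 1.2. In particular, $X_{\et}$ determines $X$ within this class. They also proved that an element of the kernel of
$$r:\Aut_k(X_{\et})\longrightarrow \Aut_k(X)$$
preserves every conjugacy class of $\pi_1^{\et}(X)$, and that (\ref{isom}) is bijective for strongly hyperbolic Artin neighbourhoods. They left open whether it is always bijective, i.e.\ whether the kernel of $r$ is trivial.

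There has been further progress on the positive side. Carlson \cite{carlson} proved the Isom-conjecture for all hyperbolic polycurves over sub-$p$-adic fields, together with homotopical versions. Minamide, Sawada and Tsujimura \cite{mst} showed for several classes of fundamental groups that automorphisms with a property close to class preservation are inner. A Hodge theoretic analogue of the retraction is discussed by Wang \cite{wang}. The bijectivity theorems known to us all have $K(\pi,1)$-varieties as targets.

The purpose of this paper is to answer the question in the negative. We call an automorphism of $X_{\et}$ {\em exotic} if it is not induced by an automorphism of $X$.

Our starting point is the idea of Quick \cite{quick} to regard $X_{\et}$ as the homotopy orbit space of a continuous $G_k$-action on $\oX_{\et}$. Maps over $BG_k$ then become continuous homotopy fixed points, and these are controlled by a descent spectral sequence. Quick had the section conjecture in mind, so that the relevant $G_k$-space is $\oX_{\et}$ itself. We use instead the space of self-maps of $\oX_{\et}$. Its second homotopy group contributes to $\Aut_k(X_{\et})$ through $H^2(G_k;-)$. Over a number field this cohomology group is large, as the Brauer group is, and there are essentially no higher groups in which an obstruction could lie. This leads to our first result.

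\begin{theorem}\label{mainA}
Let $k_0$ be a number field, let $V$ be a smooth geometrically connected variety over $k_0$, and let $X$ be one of the following.
\begin{enumerate}
\item[(i)] $X=V-Z$, where $\dim V\geq 2$ and $Z$ is a nonempty finite closed subscheme, with at least two geometric points if $V$ is proper.
\item[(ii)] $X$ is a smooth hypersurface section of degree at least three of $V$, where $V\subset\Pro^N$ is projective of dimension four.
\end{enumerate}
Then, for every finitely generated extension $k$ of $k_0$, infinitely many elements of $\Aut_k((X_k)_{\et})$ become homotopic to the identity over $\ok$. If $V$ embeds into a product of hyperbolic curves, then the kernel of $r$ is infinite for $X_k$.
\end{theorem}

So (\ref{isom}) already fails to be bijective for the complement of one rational point in $(\Pro^1_{\Q}-\{0,1,\infty\})^2$. This surface has the same fundamental group as the product itself.

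The automorphisms of Theorem \ref{mainA} are invisible on the geometric homotopy type. One might therefore hope that every automorphism of $X_{\et}$ is at least geometric on the fundamental group. One might also hope that the homotopy type determines the variety for a class which is closed under finite \'etale covers. Our second result rules out both statements.

\begin{theorem}\label{mainB}
There is a smooth affine fourfold $X$ over $\Q$, closed in a product of hyperbolic curves, such that the following holds over every finitely generated extension $k$ of $\Q$.
\begin{enumerate}
\item The group $\Aut_k(X_k)$ is trivial, but some element of $\Aut_k((X_k)_{\et})$ induces a non-inner automorphism of $\pi_1^{\et}(X_k)$.
\item There are geometrically connected finite \'etale covers $Y_1$ and $Y_2$ of $X_k$ whose \'etale homotopy types are equivalent over $BG_k$, although $Y_1$ and $Y_2$ are not isomorphic as varieties, even over $\ok$.
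\end{enumerate}
\end{theorem}

Thus ``class preserving'' cannot be improved to ``inner'' in the theorem of Schmidt and Stix, and embeddings cannot be replaced by finite unramified maps. The reason is that the homotopy types in question lie in a stable range, where they only see the permutation module of a finite cover. We combine this with a unit in an integral group ring found by Hertweck \cite{hertweck}. Isomorphic permutation modules have been used since Gassmann and Sunada to produce different spaces with equal linear invariants. The closest work is that of Prasad \cite{prasad} and of Arapura, Katz, McReynolds and Solapurkar \cite{akms}, who compare Jacobians and cohomology by means of integral permutation modules. Here we obtain an equivalence of the homotopy types themselves.

Finally, Zabrodsky's method of mixing homotopy types at different primes \cite{zabrodsky} gives projective examples in all dimensions in which they can exist.

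\begin{theorem}\label{mainC}
For every $n\geq 2$ and every finitely generated extension $k$ of $\Q$, there is a smooth projective $n$-fold over $k$, embedded in a product of hyperbolic curves, for which the kernel of $r$ is uncountable.
\end{theorem}

Section 2 contains the two homotopy theoretical results that we need, one on homotopy fixed points and one on finite coverings. In Section 3 we apply them to varieties.

\section{Homotopy theory over a profinite base}

\subsection{Profinite spaces and local systems}
A space is {\em $\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite. A {\em profinite space} is a pro-object in the $\infty$-category of $\pi$-finite spaces. By \cite{bhh}, this is the homotopy theory of \cite{profinhom}. All our profinite spaces will be limits of towers of $\pi$-finite spaces, and we assume this from now on.

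Let $\Sh$ be the $\infty$-category of spaces. A {\em local system} on $B=\lim_iB_i$ is an object of $\colim_i\mathrm{Fun}(B_i,\Sh)$. Any functor $\Sh\to\Sh$ can be applied to local systems fibre by fibre. A local system $T$ with $\pi$-finite fibres has a total space over $B$, which we also denote by $T$. Morphisms between such local systems are the same as maps over $B$ between their total spaces.

A map is {\em $n$-connected} if its fibres are $(n-1)$-connected. A profinite space has {\em cohomological dimension at most $d$} if its cohomology with finite abelian local coefficients vanishes above degree $d$. We will use the following standard facts.
\begin{enumerate}
\item[(P1)] A map of connected profinite spaces is an equivalence if it induces isomorphisms on $\pi_1$ and on cohomology with all finite abelian local coefficients.
\item[(P2)] For a tower of spaces $E_i$, the map $\pi_0\lim_iE_i\to\lim_i\pi_0E_i$ is onto.
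\item[(P3)] Profinite completion preserves $n$-connected maps.
\end{enumerate}

\begin{lemma}\label{tower}
Let $Y\to B$ be an $n$-connected map of profinite spaces. Then $Y$ is the limit of a tower of local systems $T_i$ on $B$ with $(n-1)$-connected $\pi$-finite fibres.
\end{lemma}
\begin{proof}
Represent the map by a map of towers $Y_i\to B_i$. Let $Y_i\to P_i\to B_i$ be the Moore--Postnikov factorization in which the first map has $(n-1)$-connected fibres and the second has $(n-1)$-truncated fibres. The fibres of $\lim_iP_i\to B$ are the $(n-1)$-truncations of the fibres of $Y\to B$. So this map is an equivalence, and we may take $T_i=Y_i\times_{P_i}B$.
\end{proof}

\subsection{Homotopy fixed points over a number field}
Let $G$ be a profinite group. By a {\em $\pi$-finite $G$-space} we mean a local system on $BG$ with $\pi$-finite fibre. Its total space is the homotopy orbit space of \cite{quick}. Its space of sections over $BH$, for a closed subgroup $H$, is the continuous homotopy fixed point space.

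A {\em profinite $G$-space} $M$ is a tower of $\pi$-finite $G$-spaces $M_i$. We set $M^{hH}=\lim_iM_i^{hH}$. For $H=1$ this is the underlying space of $M$. If $M$ is pointed, then $\pi_tM=\lim_i\pi_tM_i$.

The descent spectral sequence of \cite{quick} has the form
$$E_2^{s,t}=H^s(G;\pi_tM)\Rightarrow\pi_{t-s}(M^{hG}).$$
The next theorem says that, for a number field, an infinite part of $E_2^{2,2}$ survives. The line $t=s$ is the fringe of the spectral sequence, and real places make the cohomological dimension infinite. We therefore argue directly with the Postnikov tower. Arithmetic duality is applied to homotopy fixed points in a similar way by Harpaz and Schlank \cite{hs}.

\begin{theorem}\label{descent}
Let $G$ be the absolute Galois group of a number field and let $G'$ be an open subgroup. Let $M$ be a pointed profinite $G$-space with $\pi_2M\neq 0$. Then there are infinitely many elements of $\pi_0(M^{hG})$ which map to the base point component of $M$ and have distinct images in $\pi_0(M^{hG'})$.
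\end{theorem}
\begin{proof}
For a place $v$, let $G_v\subset G$ be a decomposition group. Let $A$ be a finite $G$-module. The Poitou--Tate theorem has the following consequences, see \cite{milne}, I, Theorem 4.10 and Corollary 4.16.
\begin{enumerate}
\item[(D1)] The map $H^s(G;A)\to\bigoplus_{v\ \mathrm{real}}H^s(G_v;A)$ is bijective for $s\geq 3$.
\item[(D2)] The map $H^2(G;A)\to\bigoplus_{v\in S}H^2(G_v;A)$ is onto for every finite set $S$ of places.
\end{enumerate}
For a pointed $\pi$-finite $G$-space $N$, let $N^{hG}_c$ be the fibre of $N^{hG}\to\prod_{v\ \mathrm{real}}N^{hG_v}$. The groups $H^s_c(G;A)=\pi_0K(A,s)^{hG}_c$ fit into a long exact sequence
$$\cdots\to H^s_c(G;A)\to H^s(G;A)\to\bigoplus_{v\ \mathrm{real}}H^s(G_v;A)\to H^{s+1}_c(G;A)\to\cdots.$$
By (D1) and (D2), they vanish for $s\geq 3$.

We first construct homotopy fixed points. Let $A_i=\pi_2M_i$ and let $N_i$ be the fibre of $M_i\to\tau_{\leq 1}M_i$. Since $N_i$ is simply connected, its Postnikov tower consists of fibre sequences
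$$\tau_{\leq s}N_i\longrightarrow\tau_{\leq s-1}N_i\longrightarrow K(\pi_sN_i,s+1)$$
of pointed $G$-spaces. For $s\geq 3$, both $H^s_c$ and $H^{s+1}_c$ vanish. Hence there is a natural bijection
\begin{equation}\label{pizero}
\pi_0(N_i)^{hG}_c\cong H^2_c(G;A_i).
\end{equation}
Let $A_i'$ be the image of $\pi_2M$ in $A_i$. After reindexing we may assume that $A:=A_0'$ is nonzero. The maps $A'_{i+1}\to A'_i$ are onto. Since $H^3_c$ vanishes, they remain onto on $H^2_c(G;-)$. So every class $c\in H^2_c(G;A)$ extends to a compatible family of classes in the groups $H^2_c(G;A'_i)$.

By (\ref{pizero}) and (P2), this family comes from a point of $\lim_i(N_i)_c^{hG}$. Let $\gamma_c$ be its image in $\pi_0(M^{hG})$. The limit of the underlying spaces of the $N_i$ is connected. Hence $\gamma_c$ maps to the base point component of $M$.

Next we distinguish the $\gamma_c$. The image of $\gamma_c$ in $\pi_0(\tau_{\leq 2}M_0)^{hG'}$ is the image of $c$ under
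\begin{equation}\label{detect}
H^2_c(G;A)\longrightarrow H^2(G';A_0)\longrightarrow\pi_0(\tau_{\leq 2}M_0)^{hG'}.
\end{equation}
The second map comes from the fibre sequence $K(A_0,2)\to\tau_{\leq 2}M_0\to\tau_{\leq 1}M_0$. Its nonempty fibres are the orbits of the finite group
$$\pi_1(\tau_{\leq 1}M_0)^{hG'}=(\pi_1M_0)^{G'}.$$
It therefore suffices to show that the first map in (\ref{detect}) has infinite image.

Let $m$ be the order of $A_0$. By Chebotarev's theorem, there are infinitely many finite places $v$ such that $G_v$ lies in $G'$ and acts trivially on $A_0$ and on $\mu_m$. For such $v$, local duality identifies $H^2(G_v;A)\to H^2(G_v;A_0)$ with the dual of the surjection $\Hom(A_0,\mu_m)\to\Hom(A,\mu_m)$. So this map is injective and its source has order $|A|$. By (D2), we can prescribe the restrictions of a class in $H^2(G;A)$ at any $e$ of these places and make it vanish at the real places. Such a class comes from $H^2_c(G;A)$. Thus the image of the first map in (\ref{detect}) has at least $|A|^e$ elements for every $e$.
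\end{proof}

\subsection{Finite coverings in the stable range}
Let $\Pi$ be a finite group and let $E\to B\Pi$ be a map of profinite spaces. A finite $\Pi$-set $\Omega$ defines a local system on $E$, whose total space is a finite covering of $E$. Under a connectivity assumption, the homotopy type of this covering only depends on the module $\Z[\Omega]$.

\begin{theorem}\label{linear}
Let $B$ be a connected profinite space and let $E\to B\times B\Pi$ be a map. Let $\Omega_1$, $\Omega_2$ be transitive $\Pi$-sets with associated coverings $Y_1$, $Y_2$ of $E$, and let $n\geq 2$. Suppose that
\begin{enumerate}
\item[(a)] both maps $Y_j\to B$ are $n$-connected;
\item[(b)] both $Y_j$ have cohomological dimension at most $2n-2$;
\item[(c)] there is an isomorphism of $\Pi$-modules $t:\Z[\Omega_1]\to\Z[\Omega_2]$.
\end{enumerate}
Then $Y_1$ and $Y_2$ are equivalent over $B$.
\end{theorem}
\begin{proof}
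For a space $F$, we write $\Sph[F]=\Sigma^\infty F_+$, and we let $\epsilon:\Sph[F]\to\Sph$ be the augmentation. Let $L(F)$ be the $(2n-2)$-truncation of the fibre of $\Omega^\infty\epsilon$ over the point $1$. There is a natural map $F\to L(F)$. If $F$ is $(n-1)$-connected, then Freudenthal's theorem shows that it induces an equivalence
\begin{equation}\label{freudenthal}
\tau_{\leq 2n-2}F\simeq L(F).
\end{equation}

We first lift $t$ to the sphere spectrum. On coinvariants, $t$ is multiplication by $\pm1$. After changing its sign we may assume that it preserves the augmentations. Let $K$ be the stabilizer of a point $\omega\in\Omega_1$. The element $t(\omega)$ is $K$-invariant, so it is an integral combination of sums over $K$-orbits in $\Omega_2$. The sum over an orbit $K/K'$ is the Hurewicz image of the equivariant transfer $\Sph\to\Sph[K/K']$. Hence $t(\omega)$ lifts to some $x\in\pi_0\Sph[\Omega_2]^{hK}$.

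The element $\epsilon(x)\in\pi_0\Sph^{hK}$ has degree one and is therefore invertible. Replacing $x$ by $\epsilon(x)^{-1}x$, we may assume $\epsilon(x)=1$. Then $x$ defines a map $\Sph[\Omega_1]\to\Sph[\Omega_2]$ of local systems of spectra on $B\Pi$, which lies over $\Sph$ and induces $t$ on homology. It restricts to a map of local systems of spaces
$$\tilde t:\Omega_1\longrightarrow L(\Omega_2).$$

Now write $Y_2=\lim_iT_i$ over $B$ as in Lemma \ref{tower}. The projection $Y_2\to T_i$ is the same as a map $\Omega_2\to T_i$ of local systems on $E$. Using (\ref{freudenthal}), we obtain maps
$$\Omega_1\stackrel{\tilde t}{\longrightarrow}L(\Omega_2)\longrightarrow L(T_i)\simeq\tau_{\leq 2n-2}T_i$$
of local systems on $E$. These are maps $Y_1\to\tau_{\leq 2n-2}T_i$ over $B$, and they are compatible up to homotopy as $i$ varies.

The obstructions to the existence and uniqueness of a lift to $T_i$ lie in the groups $H^{s+1}(Y_1;\pi_sT_i)$ and $H^s(Y_1;\pi_sT_i)$ with $s\geq 2n-1$, where $\pi_sT_i$ is formed fibrewise. They vanish by (b). So we get compatible homotopy classes of maps $Y_1\to T_i$ over $B$. By (P2), they come from a map $f:Y_1\to Y_2$ over $B$.

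It remains to show that $f$ is an equivalence. By (a), it is an isomorphism on fundamental groups, and every finite abelian coefficient system on $Y_2$ comes from a system $A$ on $B$. By (b), we only have to consider classes $y\in H^m(Y_2;A)$ with $m\leq 2n-2$.

Such a class is represented by a map of local systems $T_i\to K(A,m)$ for some $i$. This map extends to a map of local systems of spectra $\Sph[T_i]\to\Sigma^mHA$, and hence to $L(T_i)$. By the construction of $f$, the class $f^*y$ is represented by the composite
$$\Sph[\Omega_1]\longrightarrow\Sph[\Omega_2]\stackrel{y}{\longrightarrow}\Sigma^mHA$$
over $E$. The target is an $H\Z$-module, so the composite only depends on the $H\Z$-linearization of the first map, which is $t$. Thus, under Shapiro's isomorphisms
$$H^m(Y_j;A)\cong H^m(E;\Hom(\Z[\Omega_j],A)),$$
the map $f^*$ is induced by $t$. So it is bijective, and we conclude by (P1).
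\end{proof}

\section{Galois actions on spaces of self-maps}

We return to a finitely generated field $k$ of characteristic zero and a smooth geometrically connected variety $X$ over $k$. We fix an embedding $\ok\subset\C$. Let us collect what we need about $X_{\et}$.

By Artin and Mazur \cite{artinmazur}, the \'etale homotopy type of $X$ is profinite, its cohomology with finite local coefficients is \'etale cohomology, and $\oX_{\et}$ is the profinite completion of $X(\C)$. As $k$ is countable, $X_{\et}$ is the limit of a tower. By \cite{quick}, Theorem 1.1, see also \cite{hhw}, there is a fibre sequence
\begin{equation}\label{fibre}
\oX_{\et}\longrightarrow X_{\et}\longrightarrow BG_k.
\end{equation}
It follows that $(X_K)_{\et}\simeq X_{\et}\times_{BG_k}BG_K$ for every finitely generated extension $K$ of $k$. So equivalences of homotopy types can be base changed to $K$.

Schmidt and Stix work with those morphisms in the homotopy category of pro-spaces which commute with the projections to $BG_k$. For profinite objects, the morphisms in that homotopy category are the homotopy classes of maps of profinite spaces, see \cite{bhh}. So their set of morphisms is the quotient of $\pi_0\Map_{BG_k}(X_{\et},Y_{\et})$ by the fundamental group of $\Map(X_{\et},BG_k)$ at the projection. This group is the centre of $G_k$, which is trivial since $k$ is Hilbertian, see \cite{fj}, \S 16.11. Hence their definition of (\ref{isom}) agrees with ours.

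Finally, suppose that $X$ embeds into a product of hyperbolic curves. Then $X$ has a dominant generically finite map to a product of some of the factors. So it is of logarithmic general type, and $\Aut_k(X)$ is finite by \cite{iitaka}, Chapter 11. In particular, the kernel of $r$ has finite index in $\Aut_k(X_{\et})$.

\begin{prop}\label{selfmaps}
There is a pointed profinite $G_k$-space $M$ with underlying space $\Map(\oX_{\et},\oX_{\et})$, pointed by the identity, such that
$$M^{hG_{k'}}\simeq\Map_{BG_{k'}}((X_{k'})_{\et},(X_{k'})_{\et})$$
for all finite extensions $k'$ of $k$, compatibly with base change.
\end{prop}
\begin{proof}
By Lemma \ref{tower}, we have $X_{\et}=\lim_iT_i$ for $\pi$-finite $G_k$-spaces $T_i$. Let $\bar T_i$ be the fibre of $T_i$. By (\ref{fibre}), we have $\oX_{\et}=\lim_i\bar T_i$.

Local systems with $\pi$-finite fibres on an \'etale homotopy type are the same as locally constant \'etale sheaves of $\pi$-finite spaces, see \cite{hoyois}. Pull $T_i$ back to $X$, and let $M_i$ be the direct image of the resulting sheaf under $X\to\Spec k$. The sections of $M_i$ over $k'$ form the space $\Map_{BG_k}((X_{k'})_{\et},T_i)$. The projection $X_{\et}\to T_i$ provides a base point.

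The sheaf $M_i$ is truncated, and its stalk is $\Map(\oX_{\et},\bar T_i)=\Map(X(\C),\bar T_i)$. This space is $\pi$-finite, because $X(\C)$ has the homotopy type of a finite complex. A truncated sheaf on $\Spec k$ with $\pi$-finite stalk is locally constant, by induction on its Postnikov tower. So the $M_i$ form a pointed profinite $G_k$-space. Passing to the limit over $i$ gives the assertion.
\end{proof}

\subsection{Galois descent}
Theorem \ref{descent} now gives a purely topological criterion for the existence of exotic automorphisms.

\begin{theorem}\label{criterion}
Let $X$ be a smooth geometrically connected variety over a number field $k_0$. Suppose that $\pi_2(\Map(\oX_{\et},\oX_{\et}),\id)\neq 0$. Then, for every finitely generated extension $k$ of $k_0$, infinitely many elements of $\Aut_k((X_k)_{\et})$ become homotopic to the identity over $\ok$.
\end{theorem}
\begin{proof}
Choose a smooth variety over $k_0$ with function field $k$, and a closed point on it with residue field $k'$. Local parameters at this point give an embedding of $k$ into $k'((t_1))\cdots((t_e))$. The projection from the absolute Galois group of this field to $G_{k'}$ has a section. Hence the inclusion $G_{k'}\subset G_{k_0}$ factors through $G_k$.

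We apply Theorem \ref{descent} to the $G_{k_0}$-space of Proposition \ref{selfmaps}, with $G'=G_{k'}$. We obtain infinitely many self-maps of $X_{\et}$ over $BG_{k_0}$ which are homotopic to the identity on the fibre $\oX_{\et}$. In particular, they are equivalences. They remain distinct after pullback to $BG_{k'}$, and therefore also after pullback to $BG_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
We have to verify the hypothesis of Theorem \ref{criterion}. For $m\geq 3$, let
$$T=\Omega^\infty\tau_{\leq m+2}(\Sigma^m\Sph/2).$$
This is an $(m-1)$-connected $\pi$-finite infinite loop space with a canonical map $j:S^m\to T$. At every base point we have $\pi_2\Map(S^m,T)\cong\pi_{m+2}T$. The generator $\eta^2$ of $\pi_{m+2}(S^m)\cong\Z/2$ is stably nonzero and not divisible by two. So $j\eta^2$ is nonzero in $\pi_{m+2}T$.

In both cases we will construct maps $i:S^m\to X(\C)$ and $p:X(\C)\to S^m$, and a family $(f_s)_{s\in S^2}$ of self-maps of $X(\C)$ based at the identity, such that the family $jpf_si$ represents $j\eta^2$. This suffices. For $jp$ extends over the profinite completion $\oX_{\et}$, and so the completed family is nonzero in $\pi_2\Map(\oX_{\et},\oX_{\et})$.

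In case (i), let $m=2\dim V-1$. Then $X(\C)$ is the complement of one point in a connected noncompact manifold $N$ of dimension $m+1$. Hence it is homotopy equivalent to $N\vee S^m$. Let $i$ be the inclusion of the sphere and let $p$ be the collapse of $N$. The second homotopy group of the degree one component of $\Omega^mS^m$ is $\pi_{m+2}(S^m)$. We take a family of pointed self-maps of $S^m$ representing $\eta^2$ and extend it by the identity on $N$.

In case (ii), let $m=3$. Forms of degree at least three generate the $3$-jets at any point of $V(\C)$. So some hypersurface section of the given degree has a singularity of type $x_1^2+x_2^2+x_3^2+x_4^3$. A nearby smooth section contains the Milnor fibre of this singularity. All smooth sections of one degree are diffeomorphic. Hence $X(\C)$ contains two embedded $3$-spheres $S$ and $S'$, the vanishing cycles, which meet transversally in one point.

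Their normal bundles are trivial, as $\pi_2SO(3)=0$. Identify $S$ with the group $SU(2)$, and choose a tubular neighbourhood $S\times D^3$ which meets $S'$ in $\{1\}\times D^3$. Let $\rho:D^3\times D^2\to S$ send the boundary to $1$ and represent $\eta^2\in\pi_5(S^3)$. For $s\in D^2/\partial D^2=S^2$ we set
$$f_s(x,y)=(\rho(y,s)x,\,y)\quad\text{for }(x,y)\in S\times D^3,$$
and we let $f_s$ be the identity outside $S\times D^3$.

Let $i$ be the inclusion of $S'$. Let $p:X(\C)\to S^3$ be the Pontryagin--Thom collapse for a framed tubular neighbourhood of $S'$. We choose it so that, on $S\times D^3$, the map $p$ is the projection to $S$ followed by the collapse onto a small ball around $1$. Then $(z,s)\mapsto pf_si(z)$ is the composite of the collapse $S'\times S^2\to S^5$, the map $\rho$ and a map of degree $\pm1$. So the family $jpf_si$ represents $j\eta^2$.

This proves the first assertion. The second follows since the kernel of $r$ has finite index.
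\end{proof}

\subsection{Subvarieties with a prescribed finite covering}
The varieties of Theorems \ref{mainB} and \ref{mainC} come from a variant of the Godeaux--Serre construction \cite{serre}. Let $D$ be the conic $x^2+y^2+z^2=0$ in $\Pro^2_{\Q}$. Its only role is to exclude real points.

\begin{lemma}\label{construction}
Let $\Gamma$ be a nontrivial finite group, let $n\geq 2$ and let $P=D\times\Pro^n$. Let $W$ be a product of $2n+1$ smooth geometrically connected curves over $\Q$. Then there are a smooth $n$-fold $X$ over $\Q$, a morphism $X\to W\times P$ and a $\Gamma$-torsor $\tX\to X$ such that $X\to W$ is a closed immersion and
$$X(\C)\longrightarrow W(\C)\times P(\C)\times B\Gamma$$
is $n$-connected.
\end{lemma}
\begin{proof}
Let $R=\Q[\Gamma]^{n+1}$ and write $R=R^\Gamma\oplus R'$ as a representation. The complement of $\Pro(R')$ in the space of lines $\Pro(R)$ is an equivariant vector bundle over $\Pro(R^\Gamma)=\Pro^n$. Let $U$ be the open subset of this vector bundle on which $\Gamma$ acts freely.

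A point of the vector bundle which is fixed by $g\neq 1$ lies in $\Pro(R^g)$. Both $\Pro(R^g)$ and $\Pro(R')$ have codimension at least $n+1$ in $\Pro(R)$. So the same is true for the complement of $U$, and the map $(U/\Gamma)(\C)\to\Pro^n(\C)\times B\Gamma$ is $(2n+1)$-connected.

Let $\bar W$ be the product of the smooth completions of the curves. Embed $\bar W\times D\times\Pro(R)/\Gamma$ into a projective space, and let $X^+$ be a general linear section of dimension $n$ defined over $\Q$. It is contained in the smooth open subset $A=\bar W\times D\times U/\Gamma$, whose complement has codimension greater than $n$. It is smooth by Bertini's theorem.

Let $X$ be the part of $X^+$ over $W$, and let $\tX$ be the pullback of $U\to U/\Gamma$. By the Lefschetz theorem for general linear sections of smooth quasi-projective varieties, \cite{gm}, Part II, \S 1.2, the inclusion of $X(\C)$ into $(W\times D\times U/\Gamma)(\C)$ is $n$-connected. This gives the connectivity statement.

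Let $w=2n+1$ and let $e$ be the fibre dimension of $A\to\bar W$. The subschemes of length two of the geometric fibres form a family of dimension $w+2e$. To contain a given one imposes $2(w+e-n)$ conditions on a linear section of codimension $w+e-n$. Since $w+2e<2(w+e-n)$, a general section contains none of them. So $X^+\to\bar W$ is proper with fibres of length at most one, i.e.\ it is a closed immersion.
\end{proof}

For an injective homomorphism $\iota:H\to\Gamma$, let $Y_\iota=\tX/\iota(H)$. It carries the $H$-torsor $\tX$. The map $Y_\iota(\C)\to W(\C)\times P(\C)\times BH$ is a base change of the map in Lemma \ref{construction}, so it is $n$-connected. In particular, $Y_\iota$ is geometrically connected. By (P3) and (\ref{fibre}), the map
\begin{equation}\label{connected}
(Y_\iota)_{\et}\longrightarrow(W\times P)_{\et}\times BH
\end{equation}
is $n$-connected as well, over $\Q$ and over every $k$.

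\begin{lemma}\label{cd}
If $W$ is affine, then $(Y_\iota)_{\et}$ has cohomological dimension at most $n+2$.
\end{lemma}
\begin{proof}
The variety $Y=Y_\iota$ is affine of dimension $n$ over $\Q$, and $\Q(\sqrt{-1})$ has cohomological dimension two. So Artin's vanishing theorem gives the bound for $Y'=Y\otimes\Q(\sqrt{-1})$. By a transfer argument, it holds on $Y$ for coefficients of odd order.

It remains to consider a local system $A$ killed by two. Let $q:Y'\to Y$ be the projection. The boundary map of the sequence $0\to A\to q_*q^*A\to A\to 0$ is the cup product with the Kummer class $\kappa$ of $-1$. Hence this product is injective on $H^s(Y;A)$ for $s>n+2$. So it suffices to show that $\kappa$ is nilpotent on $Y$.

As $Y$ maps to $D$, we may check this on $D$. The class $\kappa^2$ vanishes at the generic point of $D$, where $-1$ is a sum of two squares. So it is a sum of Gysin images from closed points. Their residue fields are totally imaginary number fields, on which $\kappa^3$ vanishes. Thus $\kappa^5=0$.
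\end{proof}

\subsection{Units in integral group rings}
From now on let $n=4$ and $W=C_1\times\cdots\times C_9$. Here $C_i$ is the complement in $\Pro^1_{\Q}$ of a set of $i+4$ rational points with trivial stabilizer in $PGL_2(\C)$. A general set of at least five points has this property. Let $X$ be as in Lemma \ref{construction}.

\begin{prop}\label{units}
Let $\iota_1,\iota_2:H\to\Gamma$ be injective homomorphisms. Suppose that there is a unit $u\in\Z[\Gamma]$ with $\iota_1(h)u=u\iota_2(h)$ for all $h\in H$. Then $(Y_{\iota_1})_{\et}$ and $(Y_{\iota_2})_{\et}$ are equivalent over $(W\times P)_{\et}\times BH$.
\end{prop}
\begin{proof}
We apply Theorem \ref{linear} with
$$B=(W\times P)_{\et}\times BH,\qquad E=X_{\et}\times BH,\qquad\Pi=\Gamma\times H.$$
The map $E\to B\Pi$ is given by the torsor $\tX$ and the identity of $BH$. Let $\Omega_j$ be the set $\Gamma$ with the transitive action $(g,h)x=gx\iota_j(h)^{-1}$. The stabilizer of $1$ is the graph of $\iota_j$. So the associated covering of $E$ is
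$$X_{\et}\times_{B\Gamma,\iota_j}BH=(Y_{\iota_j})_{\et},$$
and its map to $B$ is (\ref{connected}). This gives condition (a). Condition (b) is Lemma \ref{cd}, because $n+2=2n-2$. Right multiplication by $u$ is an isomorphism $\Z[\Omega_1]\to\Z[\Omega_2]$ of $\Pi$-modules, which gives (c).
\end{proof}

The varieties themselves are rigid.

\begin{lemma}\label{rigid}
Let $\iota_1$ and $\iota_2$ be injective homomorphisms to $\Gamma$. Every isomorphism of complex varieties $\varphi:(Y_{\iota_1})_{\C}\to(Y_{\iota_2})_{\C}$ commutes with the projections to $X_{\C}$.
\end{lemma}
\begin{proof}
We work over $\C$, and we let $Y$ be either of the two varieties. The space $P(\C)$ is simply connected. So the connectivity of $Y(\C)\to W(\C)\times P(\C)\times BH$ shows that
$$H^1(Y;\Z)=H^1(W;\Z)=\bigoplus_i\Lambda_i,\qquad\Lambda_i=H^1(C_i;\Z),$$
and that $H^2(W;\Q)\to H^2(Y;\Q)$ is injective.

A unit on $Y$ with trivial class in $H^1(Y;\Z)$ has roots of all orders, so it is constant. Every element of $\Lambda_i$ is the class of a unit on $C_i$, and these units generate the algebra $\Oh(C_i)$. The map $Y\to C_i$ is dominant, since it is injective on $H^1$. Hence $\Oh(C_i)$ is the subalgebra of $\Oh(Y)$ generated by the units whose class lies in $\Lambda_i$.

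The product of two classes $a=\sum a_i$ and $b=\sum b_i$ in $H^1(Y;\Z)$ vanishes rationally if and only if $a_i\otimes b_j=b_i\otimes a_j$ for all $i\neq j$. If $a$ and $b$ are linearly independent, this holds exactly when both lie in the same $\Lambda_i$. As all $\Lambda_i$ have rank at least two, $\varphi^*$ permutes them. Their ranks are distinct, so it preserves each of them.

Hence $\varphi^*$ preserves $\Oh(C_i)$ and induces an automorphism of $C_i$. This automorphism is trivial by the choice of $C_i$. So $\varphi$ commutes with the projections to $W$, and $X$ is a closed subscheme of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Hertweck \cite{hertweck}, Theorem A, there are a finite group $\Gamma_0$, a non-inner automorphism $\alpha$ of $\Gamma_0$ and a unit $u_0\in\Z[\Gamma_0]$ such that $\alpha(g)=u_0^{-1}gu_0$ for all $g\in\Gamma_0$. We take $\Gamma=\Gamma_0\times\Gamma_0$ and $u=1\otimes u_0$. The equivalences of Proposition \ref{units} are defined over $\Q$, and we base change them to $k$.

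For the first assertion, let $H=\Gamma$, $\iota_1=\id$ and $\iota_2=\id\times\alpha$. Both varieties $Y_{\iota_j}$ are equal to $X$. So $\Aut_k(X_k)$ is trivial by Lemma \ref{rigid}. By (\ref{connected}), we have
$$\pi_1^{\et}(X_k)=\pi_1^{\et}((W\times P)_k)\times\Gamma.$$
The two maps from $X_{\et}$ to $BH$ differ by the automorphism $\iota_2$. Hence the self-equivalence given by Proposition \ref{units} acts on this product as $\id\times\iota_2$, up to an inner automorphism. This is not inner, since $\alpha$ is not.

For the second assertion, let $H=\Gamma_0$, $\iota_1(h)=(h,h)$ and $\iota_2(h)=(h,\alpha(h))$. Let $Y_j$ be the base change of $Y_{\iota_j}$ to $k$. The two homotopy types are equivalent over $BG_k$ by Proposition \ref{units}.

Suppose that $Y_1$ and $Y_2$ were isomorphic over $\ok\subset\C$. By Lemma \ref{rigid}, they would be isomorphic as covers of $X_{\C}$. As $\tX_{\C}$ is connected, the subgroups $\iota_1(H)$ and $\iota_2(H)$ would be conjugate in $\Gamma$. But the conjugates of the diagonal are the graphs of the inner automorphisms of $\Gamma_0$, and $\iota_2(H)$ is the graph of $\alpha$.
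\end{proof}

\subsection{Mixing at different primes}

\begin{proof}[Proof of Theorem \ref{mainC}]
We first treat surfaces. Apply Lemma \ref{construction} with $n=2$, with $\Gamma=\{1,z\}$, and with a product $W$ of five projective curves of genus at least two. After base change to $k$ we get a smooth projective surface $X\subset W$, and the map
$$X_{\et}\longrightarrow B=(W\times P)_{\et}\times B\Gamma$$
is $2$-connected.

By Lemma \ref{tower}, $X_{\et}$ is a limit of local systems on $B$ with simply connected $\pi$-finite fibres. Such a space is naturally the product of its localizations at the primes $\ell$. Hence $X_{\et}$ is a fibre product $\prod_\ell X_\ell$ over $B$, and every automorphism of $X_{\et}$ over $B$ is a product of automorphisms of the factors.

Since $\Gamma$ is abelian, $z$ is an automorphism of the torsor $\tX$. So it defines an automorphism $\zeta=\prod_\ell\zeta_\ell$ of $X_{\et}$ over $B$. For a set $\Sigma$ of primes, let $\zeta_\Sigma$ be the automorphism with components $\zeta_\ell$ for $\ell\in\Sigma$ and the identity for $\ell\notin\Sigma$.

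The pullback of $X_{\et}$ along $((W\times P)_{\ok})_{\et}\to B$ is $(\tX_{\ok})_{\et}$, and the pullback of $\zeta$ is the deck transformation $z$. The projection to the $\ell$-th factor is an isomorphism on $\ell$-adic cohomology. Therefore the pullback $\tilde\zeta_\Sigma$ of $\zeta_\Sigma$ acts on $H^*(\tX_{\ok};\Q_\ell)$ as $z$ if $\ell\in\Sigma$, and as the identity otherwise.

These two actions are different. Indeed, $z$ has no fixed points, so its Lefschetz number is zero. The Lefschetz number of the identity is the Euler characteristic of $\tX$, which is positive because $\tX$ is a surface of general type.

Suppose that $\zeta_\Sigma$ and $\zeta_{\Sigma'}$ are homotopic on $\oX_{\et}$. Then their lifts $\tilde\zeta_\Sigma$ and $\tilde\zeta_{\Sigma'}$ to the double cover agree up to homotopy and a deck transformation. Hence $\Sigma'$ is $\Sigma$ or its complement. So $\Aut_k(X_{\et})$ is uncountable, and so is its subgroup $\ker r$ of finite index.

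For $n>2$, let $W'$ be a product of $n-2$ projective hyperbolic curves. By (\ref{fibre}) and the comparison with complex points, $(X\times W')_{\et}$ is the fibre product of $X_{\et}$ and $W'_{\et}$ over $BG_k$. The automorphisms $\zeta_\Sigma\times\id$ are again distinct for distinct pairs consisting of a set and its complement. To see this, restrict them over $\ok$ to a fibre of the projection to $W'$ and project to $X$.
\end{proof}

\subsection{A remark on $K(\pi,1)$-varieties}
We close by pointing out what our methods do not reach. If $X$ is a $K(\pi,1)$-variety, then every component of $\Map(\oX_{\et},\oX_{\et})$ is aspherical, and Theorem \ref{criterion} does not apply. In that case, the kernel of $r$ consists of class preserving outer automorphisms of the fundamental group. Whether it is trivial for every $K(\pi,1)$-variety in a product of hyperbolic curves remains open. Theorem \ref{mainB} shows that a proof would have to use more than the existence of the embedding.

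We also do not know whether the variety in Theorem \ref{mainB} can be chosen projective. A projective $n$-fold has cohomological dimension at least $2n$, which is just outside the range of Theorem \ref{linear}.

\end{document}
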